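# Energy radius of the $Z$-boson beyond one loop

Claude

*Autonomous unpublished manuscript*

## Abstract

The mean-square energy radius of the $Z$-boson is expressed exactly through its self-energy and the off-shell vertex of the trace of the energy-momentum tensor. The two-loop correction of order $\alpha\alpha_s$ is calculated for massless light quarks and at leading power in the top-quark mass, and the non-singlet light-quark contribution is obtained at three loops. The one-loop result is rederived and corrected. The mean-square radius is about $4.2\times10^{-8}\ {\rm fm}^2$, more than four times the earlier estimate.

## I. Introduction

A classical body reveals its size when it is placed in a gravitational field that varies from point to point. The same is true of an elementary particle, whose energy is spread out by its virtual constituents. For a particle without electric charge, this response gives a natural meaning to the word "size". It is encoded in the gravitational form factors (GFFs), which parameterize the matrix elements of the energy-momentum tensor (EMT) [1, 2].

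The one-loop vertices of a graviton and two neutral gauge bosons were studied in Ref. [3]. More recently, the one-loop GFFs of the Higgs boson [4] and of the $Z$-boson [5] have been calculated. With the spatial densities of Ref. [6], Beißner, Panteleeva, Sun, Epelbaum and Gegelia [5] obtained $9.5\times10^{-9}\ {\rm fm}^2$ for the real part of the mean-square energy radius of the $Z$-boson. We know of no calculation of this quantity at higher orders.

In this work we calculate its QCD corrections. Several known ideas enter:

- Conformal symmetry strongly constrains the correlator of the EMT and two currents [7].
- The response to a local rescaling of masses is tied to curvature couplings [8]. For Goldstone bosons these couplings were introduced in Ref. [9] and calculated from a quark loop in, e.g., Ref. [10].
- A harmonic trap is equivalent to a conformally flat plane wave [11].

Combining them, we derive an exact relation in which the radius requires no insertion of the EMT other than its trace. The relation fixes the light-quark contribution through three loops, and the top-quark contribution reduces to a single finite two-loop integral.

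The exact relation is derived in section II. Section III gives the one-loop radius in compact form, and section IV contains the QCD corrections and the numerical estimate. We summarize in section V. The appendices contain the two-loop integral and a comparison with Ref. [5].

## II. Relation of the radius to the trace of the energy-momentum tensor

We write $M=M_Z$, $g_Z=e/(\sin\theta_W\cos\theta_W)$ and $ds^2=2\,dx^+dx^--d\mathbf x^2$, and define the null vector $n$ by $n\cdot p=p^+$. The transverse polarization vectors obey $n\cdot\epsilon_T=0$, and $\epsilon_L=p/M-Mn/p^+$.

For momentum transfer $q$ with $q^+=0$ and $t=q^2$, the helicity-conserving matrix elements of $T^{++}/(2p^{+2})$ are

$$
A_T=A_0+\frac{tA_1}{8M^2},\qquad A_L=A_0+\frac{t\,(A_0-2J+E)}{2M^2}+\frac{t^2A_1}{16M^4}.\tag{1}
$$

Here $A_0,A_1,J,E$ are the GFFs of Ref. [5] with $M_V=M$. The average $(2A_T+A_L)/3$ is the energy form factor $\mathcal E_0$ of Refs. [5, 6]. With $r^2_{T,L}=4A'_{T,L}(0)$ and $A_0(0)=J(0)=1$, the mean-square energy radius is

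$$
r^2=4\,\mathcal E_0'(0)=\frac{2r_T^2+r_L^2}{3}=4A_0'(0)+\frac{A_1(0)+2E(0)-2}{3M^2}.\tag{2}
$$

At tree level $A_T$ and $A_L$ are constant, whatever the value of the bare mass. Mass and field renormalization therefore do not affect the radius at order $g_Z^2$. Higgs exchange does not contribute either, since the vertex of the EMT and one scalar has no $++$ component at $q^+=0$.

Let $W[g,Z]$ be the part of the effective action that is quadratic in $Z$ and generated by quark loops, at order $g_Z^2$ and to all orders in $\alpha_s$. For fields proportional to $e^{-ip^+x^-}$ we decompose

$$
Z_\mu dx^\mu=d\theta+Z_i\,dx^i+\Big(\varphi+\frac{i}{p^+}\partial_iZ_i\Big)dx^+.\tag{3}
$$

A transverse boson has only $Z_i$, and a longitudinal one has the amplitudes $(\theta,\varphi)=(i/M,-M/p^+)$. We keep these amplitudes fixed when going off shell.

In flat space the kernel of $W$ between any two of the fields $\theta,Z_i,\varphi$ is a function $K(s)$ of $s=p^2$. It is normalized so that the tree-level transverse kernel is $s-M^2$. An $x^-$-independent perturbation $\delta g_{\mu\nu}=Hn_\mu n_\nu+2\sigma\eta_{\mu\nu}$ changes the kernel by

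$$
\delta K=-p^{+2}\,G\,H-\Theta\,\sigma .\tag{4}
$$

Thus $2p^{+2}G$ is the vertex of $T^{++}$ and $\Theta$ is the vertex of $T^\mu{}_\mu$. By invariance under transverse boosts, they depend only on $s$, $s'=p'^2$ and $\mathbf q$. We need $\Theta$ only at $\mathbf q=0$, and we define

$$
G_0(s',s)=G\big|_{\mathbf q=0},\qquad B(s',s)=-\nabla_{\mathbf q}^2G\big|_{\mathbf q=0}.\tag{5}
$$

The contribution to $r^2_{T,L}$ is $B$ at $s=s'=M^2+i0$. The derivative exists in perturbation theory for $s,s'\neq0$. Massless $t$-channel states couple to the EMT through gauge-invariant operators of dimension at least four, so non-analytic terms begin at fourth order in $q$.

Invariance under $x^-\to x^-+F(x^+)$ gives

$$
G_0=\frac{K(s')-K(s)}{\delta},\qquad \delta=s'-s .\tag{6}
$$

Next, for an arbitrary function $f(x^+)$, consider the vector field [11]

$$
\xi=f\partial_++\tfrac12f'\,\mathbf x\cdot\nabla+\tfrac14f''\,\mathbf x^2\partial_-,\qquad
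\mathcal L_\xi\eta_{\mu\nu}=f'\eta_{\mu\nu}+\tfrac12f'''\mathbf x^2n_\mu n_\nu .\tag{7}
$$

Applying $\mathcal L_\xi$ to Eq. (3), we find that the three fields do not mix. Each transforms as $\delta\chi=(\xi+\omega f')\chi$, with $\omega=0,\tfrac12,1$ for $\theta,Z_i,\varphi$, respectively. In the case of $\varphi$, the term $\tfrac12f''x^iZ_i$ in $\delta Z_+$ is absorbed by the variation of $i\partial_iZ_i/p^+$. The adjoint of $\xi+\omega f'$ is $-\xi-(2-\omega)f'$.

We now set $f=e^{-i\kappa x^+}$, so that $\delta=2p^+\kappa$. We apply the variation of the kernel to a plane wave with $\mathbf p=0$ and evaluate the result at $\mathbf x=0$. The factor $\mathbf x^2$ becomes $-\nabla^2_{\mathbf q}$, which also acts on the outgoing virtuality $s+\delta-\mathbf q^2$. After removal of a common factor $-i/(2p^+)$, invariance of $W$ under $\xi$ reads

$$
\frac{\delta^3}{8}\big(B+4\partial_{s'}G_0\big)-\frac\delta2\,\Theta+\Big[(s+\omega\delta)K(s')-\frac{\delta^2}{2}K'(s')\Big]-\big[s+(2-\omega')\delta\big]K(s)=0 .\tag{8}
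$$

The four terms come from $H$, from $\sigma$, from the incoming field of weight $\omega$ and from the outgoing field of weight $\omega'$. Using Eq. (6) we obtain

$$
\Theta=\frac{\delta^2}{4}B+(s+s')\,G_0+2(\omega-1)K(s')+2(\omega'-1)K(s).\tag{9}
$$

The mixed derivative $\partial_{s'}\partial_s$ removes the last two terms, so the result is independent of the weights and holds for either polarization. At $s'=s$ we have $\partial_{s'}G_0=\partial_sG_0=K''/2$ and $\partial_{s'}\partial_sG_0=K'''/6$. Hence

$$
\boxed{\;r^2_{T,L}=\Big[\,2K''+\tfrac23\,sK'''-2\,\partial_{s'}\partial_s\Theta\,\Big]_{T,L}\quad\text{at } s=s'=M^2 .\;}\tag{10}
$$

No symmetry other than general covariance has been used. Equation (10) holds for arbitrary quark masses and to all orders in $\alpha_s$, and it applies equally to lepton loops.

## III. One-loop contributions to the radius

In light-cone gauge, $T^{++}$ at $q^+=0$ is diagonal in Fock space and weights each constituent by its momentum fraction [12, 13]. A two-particle component with masses $m_1,m_2$, fractions $z,\bar z=1-z$ and relative momentum $\mathbf k$ has the wave function

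$$
\psi=\frac{\sqrt{z\bar z}\,\mathcal M}{\mathbf k^2+\Delta},\qquad \Delta=\bar zm_1^2+zm_2^2-z\bar zM^2-i0,\tag{11}
$$

where $\mathcal M$ is the splitting amplitude. In the overlap integral, $\mathbf k$ is shifted by $\bar z\mathbf q$ with weight $z$ and by $-z\mathbf q$ with weight $\bar z$. Expanding to second order gives

$$
r^2=\sum\int_0^1dz\;z\bar z\int\frac{d^2k}{16\pi^3}\,|\nabla_{\mathbf k}\psi|^2 .\tag{12}
$$

For open channels, this expression is continued analytically in $M^2$ and $\Delta$ is not conjugated.

We represent a longitudinal boson by its Goldstone field together with a component along $n$ [13, 14]. All vertices are then at most linear in $\mathbf k$. By conservation of angular momentum, each helicity amplitude is either constant or proportional to $k^1\pm ik^2$. Averaged over the polarizations of the $Z$-boson, we thus have $z\bar z|\mathcal M|^2=P(z)\,\mathbf k^2+U(z)$.

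At $\mathbf k^2=-\Delta$ all three particles are on shell. Therefore $U-P\Delta=z\bar z\,\mathcal T$, where $\mathcal T$ is the spin-averaged square of the covariant decay amplitude. The required integrals are

$$
\int d^2k\,\Big|\nabla\frac{1}{\mathbf k^2+\Delta}\Big|^2=\frac{2\pi}{3\Delta^2},\qquad
\int d^2k\,\Big|\nabla\frac{k^1\pm ik^2}{\mathbf k^2+\Delta}\Big|^2=\frac{4\pi}{3\Delta}.
$$

Measuring $P$ and $\mathcal T$ in units of $g_Z^2$, and all masses in units of $M$, we obtain

$$
r^2_{\text{1-loop}}=\frac{\ell^2}{24}\sum_{\rm channels}\int_0^1dz\left[\frac{3yP}{\Delta}+\frac{y^2\,\mathcal T}{\Delta^2}\right],\qquad y=z\bar z,\qquad \ell^2=\frac{g_Z^2}{\pi^2M^2}.\tag{13}
$$

The function $P$ is built from the splitting functions of the unbroken theory [14]. For a coupling $g$, with $V$ a transverse vector and $\phi$ a scalar, they are:

- $2g^2(1-2y)$ for $V\to f\bar f$, and $2g^2$ for $\phi\to f\bar f$;
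- $2g^2y$ for $V\to\phi\phi'$, and $4g^2\bar z/z$ for $\phi\to V\phi'$;
- $4g^2(z/\bar z+\bar z/z+y)$ for $V\to W^+W^-$.

Let $w=M_W^2/M^2$, $h=M_H^2/M^2$, $\mu_f=m_f^2/M^2$, $a_f=T_{3f}$ and $v_f=T_{3f}-2Q_f(1-w)$, and let $N_f$ be the number of colors of the fermion $f$. The three types of channel give:

| Channel | $\Delta$ | $3P$ | $3\mathcal T$ |
|---|---|---|---|
| $f\bar f$ | $\mu_f-y$ | $N_f[(v_f^2+a_f^2)(1-2y)+2a_f^2\mu_f]$ | $N_f[v_f^2(1+2\mu_f)+a_f^2(1-4\mu_f)]$ |
| $W^+W^-$ | $w-y$ | $(8w^2+w)(1-2y)/y+(12w^2-4w+1)y$ | $\tfrac14(1-4w)(1+20w+12w^2)$ |
| $ZH$ | $\bar z^2+hz$ | $y+\bar z/z$ | $\tfrac14(12-4h+h^2)$ |

In particular, a massless fermion and an infinitely heavy top quark contribute

$$
r_f^2=-\frac{N_f(v_f^2+a_f^2)}{72}\,\ell^2,\qquad r_t^2=\frac{\ell^2}{96}.\tag{14}
$$

Both values are confirmed independently in the next section. Equation (13) differs from the radius given in Ref. [5], and appendix B traces the difference.

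## IV. QCD corrections to the radius

At order $\alpha\alpha_s$ the radius receives contributions only from quark loops with one gluon. The interference of vector and axial currents vanishes by charge conjugation. We write $a_s=\alpha_s/\pi$, $N_c=3$ and $C_F=4/3$.

### Light quarks

We take $u,d,s,c,b$ to be massless and consider the non-singlet diagrams, in which both $Z$-bosons attach to the same quark loop. Singlet diagrams first appear at order $\alpha\alpha_s^2$. The non-singlet currents are conserved, so that $K_T=s\,\Pi(s)$ and $K_L=M^2\Pi(s)$, where $\Pi$ is the polarization function. We now show that the last term in Eq. (10) is of order $a_s^3$.

Let the coupling depend on position, $a_s\to a_s+\rho(x)$, and let $V$ be the vertex linear in $\rho$. We use the local renormalization group equation [15]. It states that a Weyl transformation of $W$ equals a shift of the coupling proportional to $\sigma\beta(a_s)$, plus a local anomaly. For conserved currents the anomaly quadratic in $Z$ is proportional to $\sigma Z_{\mu\nu}Z^{\mu\nu}$, where $Z_{\mu\nu}$ is the field strength. Consequently,

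$$
\Theta={\rm const}\cdot\beta(a_s)\,V+{\rm const}\cdot\mathcal F .\tag{15}
$$

The vertex $\mathcal F$ of the anomaly is proportional to $s+s'$ for transverse polarization and is constant for longitudinal polarization. In both cases $\partial_{s'}\partial_s\mathcal F=0$ and $\partial_{s'}\mathcal F=\partial_s\mathcal F$.

Since $\beta=O(a_s^2)$, we need $V$ only at order $a_s^0$. At this order the term of $W$ linear in $\rho$ is Weyl invariant up to an anomaly $\sigma\rho Z_{\mu\nu}Z^{\mu\nu}$.

We repeat the steps leading to Eq. (8) for this term. Let $\rho(x^+)$ transfer the virtuality $\delta=s'-s$, and let $f$ transfer $\epsilon$. The variation of $\rho$ is $f\rho'$, and the term containing $f'''$ is of order $\epsilon^3$. With $V=V(s',s)$ and a constant $c$ we obtain

$$
\begin{aligned}
&\delta\cdot V(s'+\epsilon,s)+(s+\omega\epsilon)V(s'+\epsilon,s+\epsilon)-\tfrac12\epsilon^2(\partial_{s'}+\partial_s)V\\
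&\qquad-\big[s'+(2-\omega)\epsilon\big]V=c\,\epsilon\,\mathcal F(s'+\epsilon,s)+O(\epsilon^3).
\end{aligned}\tag{16}
$$

The first and second orders in $\epsilon$ are

$$
\begin{aligned}
\big[s'\partial_{s'}+s\partial_s+2\omega-2\big]V&=c\,\mathcal F,\\
\big[s'\partial_{s'}^2+2s\,\partial_{s'}\partial_s+s\partial_s^2+(2\omega-1)(\partial_{s'}+\partial_s)\big]V&=2c\,\partial_{s'}\mathcal F .
\end{aligned}\tag{17}
$$

Applying $\partial_{s'}+\partial_s$ to the first equation and subtracting the second leaves $(s'-s)\,\partial_{s'}\partial_sV=0$. Equation (15) then gives $\partial_{s'}\partial_s\Theta=O(a_s^3)$.

Through three loops the radius is therefore fixed by the Adler function $D=-s\,\Pi'(s)$. With $\vartheta=s\,d/ds$, we have $s^2\Pi''=(1-\vartheta)D$ and $s^3\Pi'''=-(1-\vartheta)(2-\vartheta)D$. Equation (10) becomes

$$
r_T^2=-\frac{2(1+\vartheta)(2+\vartheta)D}{3M^2},\qquad r_L^2=\frac{2(1-\vartheta^2)D}{3M^2},\qquad
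r^2=-\frac{2(1+\vartheta)^2D}{3M^2},\tag{18}
$$

at $s=M^2+i0$, up to terms of order $\alpha\alpha_s^3$.

For five flavors, and with $a_s$ taken in the $\overline{\rm MS}$ scheme at the scale $M$, the non-singlet Adler function is [16]

$$
D=\frac{g_Z^2S}{48\pi^2}\Big[1+a_s+a_s^2\Big(\frac{85}{8}-\frac{23}{3}\zeta(3)-\frac{23}{12}\ln\frac{-s}{M^2}\Big)\Big],\qquad S=3\sum_{q\neq t}(v_q^2+a_q^2).\tag{19}
$$

Substituting it in Eq. (18), we find

$$
\boxed{\;r^2_{\rm light}=-\frac{S\,\ell^2}{72}\Big[1+a_s+a_s^2\Big(\frac{163}{24}-\frac{23}{3}\zeta(3)+\frac{23}{12}\,i\pi\Big)\Big].\;}\tag{20}
$$

The leading term agrees with Eq. (14). Through order $a_s$ the result takes the simple form $r^2_{\rm light}=-2\Gamma_{\rm had}/(3\pi M^3)$, where $\Gamma_{\rm had}$ is the hadronic width.

### Top quark

The top quark does not decouple, because of its axial coupling $A_\mu\bar t\gamma^\mu\gamma_5t$ with $A_\mu=g_ZZ_\mu/4$. Through two loops and up to terms suppressed by $1/m_t^2$, it generates

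$$
W_t=\int d^4x\sqrt{-g}\,\Big[c_0m_t^2A^2+c_FA_{\mu\nu}A^{\mu\nu}+c_1R^{\mu\nu}A_\mu A_\nu+c_2RA^2+c_3(\nabla\cdot A)^2\Big],\tag{21}
$$

where $R_{\mu\nu}=\partial_\rho\Gamma^\rho_{\mu\nu}-\dots$. The vector coupling generates only the field-strength term.

The first two terms have the tree-level structure, and the last does not contribute on shell. In the background $H$ of Eq. (4), $R=0$ and $R_{\mu\nu}=\tfrac12n_\mu n_\nu\nabla^2H$. The contribution to the radius is therefore

$$
r_T^2=0,\qquad r_L^2=-\frac{g_Z^2c_1}{4M^2},\qquad r_t^2=-\frac{\pi^2c_1}{12}\,\ell^2 .\tag{22}
$$

As in section II, we determine it from the trace. A Weyl variation of the $c_1$ and $c_3$ terms gives

$$
-c_1\big(2A^\mu A^\nu\partial_\mu\partial_\nu\sigma+A^2\Box\sigma\big)+4c_3\,(\partial\cdot A)\,A\cdot\partial\sigma .\tag{23}
$$

Choose $\sigma=\sigma_0e^{-iq\cdot x}$ and $A_\mu=\varepsilon_\mu\big[b_1e^{i\lambda q\cdot x}+b_2e^{i(1-\lambda)q\cdot x}\big]$ with $\varepsilon^2=q^2=0$. Then $A^2=0$, and the coefficient of $\sigma_0b_1b_2$ in the variation of $W_t$ is $4(c_1+c_3)(\varepsilon\cdot q)^2$.

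To this order, the trace of the EMT consists of $(1+\gamma_m)m_t\bar tt$ and local anomalies [17]. The only anomaly that survives for $A^2=0$ is the field-strength term, which is the same for vector and axial fields. For a vector field the Weyl variation of the action in Eq. (21) vanishes. It follows that

$$
4(c_1+c_3)(\varepsilon\cdot q)^2=(1+\gamma_m)(\mathcal A_A-\mathcal A_V),\tag{24}
$$

where $\mathcal A_{A,V}$ are the axial and vector amplitudes with one insertion of $\delta m_t=\sigma m_t$. In appendix A we show that their difference vanishes at one loop, so that $\gamma_m$ drops out, and that at two loops

$$
c_1+c_3=\frac{N_c}{24\pi^2}\,\frac{13}{12}\,C_Fa_s .\tag{25}
$$

The constant $c_3$ belongs to the longitudinal part of the flat-space axial correlator. By the axial Ward identity it equals $N_cC_1^p/(32\pi^2)$, where $C_1^p=\tfrac43+\tfrac73C_Fa_s$ is the first moment of the pseudoscalar correlator (table 2 of Ref. [18]). Hence

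$$
\boxed{\;c_1=-\frac{N_c}{24\pi^2}\Big(1+\frac23C_Fa_s\Big),\qquad r_t^2=\frac{\ell^2}{96}\Big(1+\frac89\,a_s\Big)+O\Big(\frac{\ell^2M^2}{m_t^2}\Big).\;}\tag{26}
$$

The leading term again agrees with Eq. (14).

### Numerical estimate

We use $\alpha=1/137.036$, $\alpha_s=0.118$ and the following masses in GeV [19]: $M=91.188$, $M_W=80.369$, $M_H=125.20$, $m_t=172.57$, $m_b=4.183$, $m_c=1.273$ and $m_\tau=1.777$. This gives $\ell^2=2.509\times10^{-7}\ {\rm fm}^2$ and $S=5.106$.

| Order | Contribution | $10^3\,r^2/\ell^2$ |
|---|---|---|
| $\alpha$ | $W^+W^-$ | $246.3$ |
| $\alpha$ | $ZH$ | $14.9$ |
| $\alpha$ | massless leptons | $-31.4$ |
| $\alpha$ | five massless quarks | $-70.9$ |
| $\alpha$ | top quark, exact in $m_t$ | $11.7$ |
| $\alpha$ | masses of $b$, $c$, $\tau$ | $-0.55+0.23\,i$ |
| $\alpha\alpha_s$ | light quarks | $-2.66$ |
| $\alpha\alpha_s$ | top quark, leading power | $0.35$ |
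| $\alpha\alpha_s^2$ | light quarks, non-singlet | $0.24-0.60\,i$ |

The one-loop terms add up to ${\rm Re}\,r^2=4.27\times10^{-8}\ {\rm fm}^2$. Including the QCD corrections, we obtain

$$
{\rm Re}\,r^2=0.168\,\ell^2=4.22\times10^{-8}\ {\rm fm}^2 .\tag{27}
$$

Purely electroweak two-loop terms are not included, and they are probably larger than the QCD corrections. For example, expressing $g_Z^2$ through the Fermi constant raises $\ell^2$ by $3.7\%$. They also include terms of relative size $\Gamma_Z/M$ from the complex pole position, so we do not quote a total for the imaginary part.

## V. Summary

The size of a particle, as seen by gravity, is tied to its response to a time-dependent change of scale. For the $Z$-boson this statement takes the exact form of Eq. (10), which gives the energy radius in terms of the self-energy and the trace of the EMT.

We have used this connection to take the radius beyond one loop. Equations (20) and (26) give the correction of order $\alpha\alpha_s$, up to terms suppressed by $m_b^2/M_Z^2$ or $M_Z^2/m_t^2$. Equation (20) also gives the non-singlet light-quark term of order $\alpha\alpha_s^2$. The singlet and top-quark terms of that order, and the electroweak two-loop terms, remain to be calculated.

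The QCD corrections lower the mean-square radius by a little more than one percent. Together with the corrected one-loop expression, Eq. (13), they lead to about $4.2\times10^{-8}\ {\rm fm}^2$, in place of the value $9.5\times10^{-9}\ {\rm fm}^2$ of Ref. [5].

## Appendix A: Two-loop top-quark amplitude

The two vertices of the external field divide the quark loop into two lines. Moving an anticommuting $\gamma_5$ along one line shows that $\mathcal A_A-\mathcal A_V$ is $-2$ times the part of $\mathcal A_V$ in which both lines are odd in $m_t$. The insertion of $\delta m_t$ counts as one power of the mass.

Suppose that a line carries neither this insertion nor a gluon leading to the other line. Its odd part is then a multiple of the unit matrix, and the diagram vanishes because $\not\varepsilon\not\varepsilon=0$. This removes the one-loop diagrams, the mass counter terms and all diagrams in which the gluon begins and ends on the same line.

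Four diagrams remain, with the gluon exchanged between the lines. They are equal in pairs by charge conjugation, and the two pairs are related by $\lambda\to1-\lambda$. The vertex subdivergence is proportional to $\not\varepsilon$ and drops out for the same reason, so we may work in four dimensions.

Set $m_t=1$ and label the quark momenta $k_a=k+q$, $k_b=k$, $k_c=k+\lambda q$, $l_1=l+\lambda q$ and $l_2=l+q$. The gluon momentum is $p=k-l$. The numerator is the odd part of

$$
{\rm tr}\big[(\not k_a+1)(\not k_b+1)\not\varepsilon\,(\not k_c+1)\gamma^\mu(\not l_1+1)\not\varepsilon\,(\not l_2+1)\gamma_\mu\big].
$$

The two lines give, respectively,

$$
\not\varepsilon\,(\not k_c\gamma^\mu+\gamma^\mu\!\not l_1)\not\varepsilon=2\varepsilon^\mu\!\not\varepsilon\not p-2(\varepsilon\cdot p)\not\varepsilon\gamma^\mu,\qquad
\not l_2\gamma_\mu(\not k_a\!\not k_b+1)+\gamma_\mu(\not k_a+\not k_b).
$$

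The trace of their product is $16N$. In terms of Euclidean scalar products,

$$
N=(\varepsilon\cdot l_2)\big[(\varepsilon\cdot p)(1-k_a\cdot k_b)+(\varepsilon\cdot q)(p\cdot k_b)-(\varepsilon\cdot k_b)(p\cdot q)\big]-(\varepsilon\cdot p)\,\varepsilon\cdot(k_a+k_b).\tag{A1}
$$

The two-loop action is $\tfrac12g_s^2C_FN_c\int{\rm tr}[\gamma^\mu S\gamma_\mu S]/p^2$, where $S$ now denotes the quark propagator in the external fields. Its factor $\tfrac12$ is cancelled by the exchange of the two propagators. We collect a factor $2$ from charge conjugation, $-2$ from the odd part, $16$ from the trace and $-1$ from the two Wick rotations:

$$
\mathcal A_A-\mathcal A_V=\frac{C_FN_ca_s}{\pi^2}\,(\varepsilon\cdot q)^2\big[I(\lambda)+I(1-\lambda)\big],\tag{A2}
$$

$$
(\varepsilon\cdot q)^2I(\lambda)=\int\frac{d^4k\,d^4l}{\pi^4}\,\frac{N}{p^2(k_a^2+1)(k_b^2+1)(k_c^2+1)(l_1^2+1)(l_2^2+1)} .
$$

Since $q^2=0$, Feynman parameters combine the quark denominators into $[(k+\alpha q)^2+1]^3\,[(l+\beta q)^2+1]^2$. Here $\alpha=\alpha_1+\lambda\alpha_2$, with $(\alpha_1,\alpha_2)$ uniformly distributed on the unit simplex, and $\beta$ is uniformly distributed on $[\lambda,1]$. We denote the normalized average over these parameters by $\langle\dots\rangle$, and set $\gamma=\beta-\alpha$ and $\bar\beta=1-\beta$.

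For the two combined denominators and the gluon we introduce the Schwinger parameters $\tau\zeta$, $\tau(1-\zeta)$ and $\tau\zeta(1-\zeta)(1-C)/C$, with $0<\zeta,C<1$. After the Gaussian integration the measure is $\tfrac12\zeta\,\tau e^{-\tau}d\tau\,d\zeta\,dC$. The mean values of $k_b$, $l_2$ and $p$ are $-Xq$, $Yq$ and $\gamma Cq$, where

$$
X=\alpha+\gamma(1-\zeta)(1-C),\qquad Y=\bar\beta+\gamma\zeta(1-C).
$$

The covariances per component are $\Sigma_{kp}=C/(2\tau\zeta)$, $\Sigma_{kl}=(1-C)/(2\tau)$ and $\Sigma_{kk}=\Sigma_{kp}+\Sigma_{kl}$. The covariance of $l$ and $p$ cancels between the last two terms in the square bracket of Eq. (A1). Wick's theorem gives

$$
\frac{N}{(\varepsilon\cdot q)^2}\;\to\;\gamma CY(1-4\Sigma_{kk})+2(1+X)Y\,\Sigma_{kp}+2\gamma CX\,\Sigma_{kl}-\gamma C(1-2X).\tag{A3}
$$

After the integration over $\tau$ the integrand is a polynomial:

$$
\begin{aligned}
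I(\lambda)&=\frac12\int_0^1\!d\zeta\!\int_0^1\!dC\;C\,\big\langle\gamma Y(2\zeta C-\zeta-2C)+(1+X)Y+\gamma X\zeta(3-C)-\gamma\zeta\big\rangle\\
&=\Big\langle\frac{\bar\beta(1+\alpha-\gamma)}{4}-\frac{\gamma}{12}+\frac{\alpha\gamma}{3}\Big\rangle .
\end{aligned}\tag{A4}
$$

The averages are

$$
\langle\bar\beta\rangle=\frac{1-\lambda}{2},\quad\langle\bar\beta\alpha\rangle=\frac{1-\lambda^2}{6},\quad\langle\bar\beta\gamma\rangle=\frac{\lambda(1-\lambda)}{6},\quad\langle\gamma\rangle=\frac{1+\lambda}{6},\quad\langle\alpha\gamma\rangle=\frac\lambda6 .
$$

Therefore

$$
I(\lambda)=\frac{11-9\lambda}{72},\qquad I(\lambda)+I(1-\lambda)=\frac{13}{72}.\tag{A5}
$$

Together with Eqs. (24) and (A2), this gives Eq. (25).

There are two checks. First, the sum in Eq. (A5) is independent of $\lambda$, as Eq. (24) requires.

Second, we can omit the mass insertion and calculate the difference of the axial and vector two-point functions in the same way. The numerator is then $N=-(\varepsilon\cdot p)^2$, and the integral equals $(\varepsilon\cdot q)^2/18$. The coefficient of $q^\mu q^\nu$ becomes $\tfrac49$ in units of $C_Fa_sN_c/(16\pi^2)$. Tables 1 and 2 of Ref. [18] give the same quantity as

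$$
C_1^{(1),p}-D_0^{(1),a}+D_0^{(1),v}=2.3333+2.0860-3.9749=0.4444 .
$$

This confirms the sign and the normalization.

## Appendix B: Comparison with the earlier one-loop result

Equation numbers with a prime refer to Ref. [5], and we set $M=1$.

The explicit radius in Eq. (9′) is not consistent with its definition, Eqs. (7′) and (8′). The parameter $M_V$ enters only through $A_1(0)$. The terms proportional to $M_V^2$ in Eq. (9′) equal $-A_1(0)/3$, whereas the definition requires $+A_1(0)/3$. We find agreement with Eq. (13) when the sign of the whole last term of Eq. (2) is restored:

$$
r^2=r^2_{(9')}+\tfrac23\big[A_1(0)+2E(0)-2\big].\tag{B1}
$$

For a massless fermion, let $X_f=2N_f(v_f^2+a_f^2)\ell^2$. The expressions of Ref. [5] give $r^2_{(9')}=-X_f/36$, $A_1(0)=X_f/144$ and $E(0)-1=7X_f/576$. Equation (B1) then yields $-X_f/144$, in agreement with Eq. (14). The same values give $r_T^2-r_L^2=\tfrac12A_1(0)-2[E(0)-1]=-X_f/48$, in agreement with Eq. (18).

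For the bosonic loops, the three quantities are $0.3771\,\ell^2$, $0.0139\,\ell^2$ and $-0.0939\,\ell^2$ at the physical masses. Equation (B1) yields $0.2612\,\ell^2$, which equals the sum $(0.2463+0.0149)\,\ell^2$ obtained from Eq. (13). These comparisons support the form factors $A_1(0)$ and $E(0)$ of Ref. [5].

The numbers in Eq. (10′) also differ from Eq. (9′). The bosonic value $2.36\times10^{-8}\ {\rm fm}^2$ is one quarter of $0.3771\,\ell^2$. The real part of the fermionic value is reproduced to about one percent by one quarter of Eq. (9′) with the color factor omitted.

Finally, Ref. [5] lists non-zero parity-odd form factors, although the interference of vector and axial currents vanishes. The two statements are compatible because the parameterization is redundant. Let $\mathcal S_i$ be the tensor that multiplies $F_i$ in Eq. (1′), and let $P=(p+p')/2$. Since $P\cdot q=0$, the Schouten identity reads

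$$
P_\mu\epsilon_{\alpha\alpha'\lambda\sigma}P^\lambda q^\sigma=\big(P_{\alpha'}\epsilon_{\alpha\mu\lambda\sigma}-P_\alpha\epsilon_{\alpha'\mu\lambda\sigma}\big)P^\lambda q^\sigma+P^2\epsilon_{\alpha\alpha'\mu\sigma}q^\sigma .\tag{B2}
$$

Multiplying by $P_\nu$ and symmetrizing gives $2\mathcal S_1=\mathcal S_4+P^2\mathcal S_3$. The listed values obey $F_1(0)=-2F_3(0)=-2F_4(0)$, and $P^2=1$ at $t=0$. They therefore multiply a vanishing combination of tensors.
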